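\documentclass[a4paper,12pt,oneside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\mybox}{\,{\scriptstyle\Box}\,}
\newcommand{\VN}{\mathit{VN}}
\newcommand{\Zt}{\mathfrak Z_t}
\newcommand{\Sh}{\operatorname{Sh}}

\begin{document}
\title{The centre of the bidual of Fourier algebras (hyperbolic groups)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the topological centre of $A(G)''$ for hyperbolic groups $G$, in
particular for free groups. A functional on $\VN(G)$ is central if and only if
it is weak*--continuous along each coset of each cyclic subgroup. The main step
concerns two arbitrary tempered representations of $G$: their tensor product is
contained in a multiple of the regular representation as soon as this holds on
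all cyclic subgroups. We also describe the compact multipliers in $B_\rho(G)$,
the characters of $B_\rho(G)$ and the weakly almost periodic functionals on
$A(G)$.
\end{abstract}

\maketitle

The multiplication of a Banach algebra $A$ extends to its bidual by the (first)
{\it Arens product}. If bounded nets $(a_i)$, $(b_j)$ in $A$ tend weak* to
$\Phi,\Psi\in A''$, then $\Phi\mybox\Psi=\lim_i\lim_j a_ib_j$. The
{\it topological centre} $\Zt(A'')$ consists of those $\Phi$ for which left
multiplication by $\Phi$ is weak*--continuous. It always contains $A$. For
commutative $A$ it is the set of elements that commute with all of $A''$.
\vspace{3mm}

Let $G$ be a discrete group with left regular representation $\rho$. We write
$C^*_\rho(G)$ and $\VN(G)$ for the $C^*$--algebra and the von Neumann algebra
generated by $\rho$. The Fourier algebra $A(G)$ is the predual of $\VN(G)$, and
$B_\rho(G)$ is the dual of $C^*_\rho(G)$ (see \cite{E}). Elements of all these
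spaces are regarded as functions on $G$ and are multiplied pointwise. Restricting
functionals from $\VN(G)$ to $C^*_\rho(G)$ gives a surjective homomorphism
$p\colon A(G)''\to B_\rho(G)$.

Lau and Losert \cite{LL} proved that $\Zt(A(G)'')=A(G)$ when $G$ is amenable.
Losert \cite{Lo} showed that the centre is larger when $G$ contains a free group
$F_r$ with $r\ge2$, because it contains the bidual of the algebra of radial
functions. That argument uses the decay of the spherical functions of \cite{FP},
so it applies to radial functions only. The centre is an extension of
$p(\Zt(A(G)''))$ by $\Zt(A(G)'')\cap\ker p$, and \cite[Rem.\,6]{Lo} points out
that neither algebra has an explicit description. To my knowledge none has been
given even for $F_2$. We obtain one for all hyperbolic groups. The elementary
ones are amenable, so {\it from now on $G$ is a non-elementary hyperbolic group}.

By a {\it cyclic coset} we mean a set $Q=gH$, where $H$ is a finite or infinite
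cyclic subgroup. Its indicator function $1_Q$ belongs to $B_\rho(G)$. Let
$\VN(Q)$ be the space of elements of $\VN(G)$ supported by $Q$. For infinite $Q$
this is a copy of $L^\infty(\mathbb T)$.

\begin{Thm}
A functional $\Phi\in A(G)''=\VN(G)'$ belongs to $\Zt(A(G)'')$ if and only if
its restriction to $\VN(Q)$ is weak*--continuous for every cyclic coset $Q$.
\end{Thm}

For $v\in B_\rho(G)$, let $L_v$ be multiplication by $v$ on $A(G)$.

\begin{Thm}
For $v\in B_\rho(G)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $v\in p(\Zt(A(G)''))$.
\item[(ii)] $L_v$ is compact.
\item[(iii)] $L_v$ is weakly compact.
\item[(iv)] $v\,B_\rho(G)\subseteq A(G)$.
\item[(v)] $1_Q\,v\in A(G)$ for every cyclic coset $Q$.
\end{enumerate}
\end{Thm}

\noindent
Condition (v) says that the restriction of $v$ to each infinite cyclic coset is
the Fourier transform of an absolutely continuous measure on $\mathbb T$.

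Call a unitary representation {\it tempered} if it is weakly contained in the
regular representation. Call it {\it normal} if it is contained in a multiple of
the regular representation, that is, if all its coefficients lie in the Fourier
algebra. The tempered irreducible representations of $G$ admit no reasonable
classification, and none of them is normal. Their tensor products nevertheless
obey a simple rule.

\begin{Thm}
Let $\pi$ and $\sigma$ be tempered representations of $G$.
\begin{enumerate}
\item[(i)] $\pi\otimes\sigma$ is normal if and only if its restriction to every
cyclic subgroup is normal.
\item[(ii)] If $\pi$ is irreducible and is not induced from a virtually cyclic
subgroup, then $\pi\otimes\sigma$ is normal.
\end{enumerate}
\end{Thm}

\noindent
Statement (ii) is known for the principal series of $F_r$ (see
\cite[Prop.\,2]{Lo}), and there is a classical analogue for $SL_2(\mathbb R)$
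\cite{Re}. In these cases explicit coefficients are available. Here they are
replaced by a counting estimate that holds for all non-atomic measures on the
boundary of $G$ (Proposition\,1). The theorems are proved after this estimate and
its consequences. At the end we give a negative answer to another question from
\cite[Rem.\,6]{Lo}: outside $B_\rho(G)$, condition (iv) does not imply (iii).
\vspace{3mm}

We recall what is needed about the bidual. For $w\in B_\rho(G)$ and
$\Phi\in A(G)''$ put $w\cdot\Phi=L_w''\Phi$, so that
$\langle w\cdot\Phi,x\rangle=\langle\Phi,wx\rangle$ for $x\in\VN(G)$. Then
$$\Phi\mybox\Psi=p(\Psi)\cdot\Phi,\qquad p(w\cdot\Phi)=w\,p(\Phi).$$
The restriction of $\Phi$ to $\VN(Q)$ is weak*--continuous exactly when
$1_Q\cdot\Phi\in A(G)$. We use the following published results.
\begin{enumerate}
\item[(A)] $\Phi$ is central if and only if $\Phi\mybox A(G)''$ and
$A(G)''\mybox\Phi$ are contained in $A(G)$ (\cite[Th.\,2.2]{U}).
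\item[(B)] $G$ is weakly amenable \cite{Oz}. In particular, $A(G)$ has an
approximate identity of finitely supported functions that is bounded in the
multiplier norm.
\item[(C)] If such an approximate identity exists, then $p(\Zt(A(G)''))$ is the
set of $v\in B_\rho(G)$ with $L_v$ weakly compact (\cite[Prop.\,3]{Lo}).
\item[(D)] A function $m$ is a weakly compact multiplier of $A(G)$ if and only if
$m\,\VN(G)\subseteq C^*_\rho(G)$ (\cite[Prop.\,4]{Lo}).
\end{enumerate}

For the geometry we refer to \cite{GH} and \cite[III.H, III.$\Gamma$]{BH}. Fix a
word length $|\cdot|$. The Gromov product
$(x|y)=\frac12(|x|+|y|-|x^{-1}y|)$ is extended to $G\cup\partial G$ as the
supremum of lower limits. For $a\in\partial G$ choose a geodesic ray
$e=a(0),a(1),\dots$ tending to $a$. Then $(a(n)|a)=n$. There is an integer
$\delta\ge1$ such that, for $x,y,z\in G\cup\partial G$ and $g\in G$,
\begin{gather}
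(x|z)\ge\min\{(x|y),(y|z)\}-\delta,\label{hyp}\\
(gx|gy)=(x|y)+|g|-(g^{-1}|x)-(g^{-1}|y)+\theta,\qquad|\theta|\le\delta.
\label{move}
\end{gather}
We shall often use the following consequence of \eqref{hyp}:
\begin{equation}\label{iso}
(x|y)>(y|z)+\delta\quad\Longrightarrow\quad|(x|z)-(y|z)|\le\delta .
\end{equation}
The closed set $U(a,t)=\{b\in\partial G:(a|b)\ge t\}$ is called a {\it ball of
depth} $t$. For a non-atomic probability measure $\nu$ on $\partial G$,
$$\omega_\nu(t)=\sup_a\,\nu(U(a,t))$$
tends to $0$ as $t\to\infty$.

The stabilizer of a boundary point is finite or virtually cyclic. It is infinite
precisely when the point is the attracting fixed point $z=h^+$ of an element $h$
of infinite order. Such points are called {\it periodic}. The repelling point
$z^-=h^-$ depends only on $z$, and $(gz)^-=gz^-$. Let $\tau(z)$ be the least
translation length $\lim|h^n|/n$ of an element with $h^+=z$, and put
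$$\ell(z)=1+\tau(z)+(z|z^-).$$
Note that $\tau(gz)=\tau(z)$ and $\ell(z^-)=\ell(z)$. Two standard facts will be
used. First, $h^i$ acts on a geodesic line from $h^-$ to $h^+$ as the translation
by $i$ times the translation length of $h$, up to an error $O(\delta)$ that does
not depend on $i$. Second, if $|h|$ is large in terms of $(h^{-1}|h)$ and
$\delta$, then $h$ has infinite order and
\begin{equation}\label{lox}
(h|h^+),\ (h^{-1}|h^-)\ \ge\ |h|-(h^{-1}|h)-O(\delta).
\end{equation}
The first lemma is a familiar version of the Fine--Wilf theorem on periodic
words.

\begin{Lem}
There is a constant $R_0\ge1$ such that
$(z|z')\le R_0\max\{\ell(z),\ell(z')\}$ for all distinct periodic points $z,z'$.
\end{Lem}

\begin{proof}
Let $l$ be the maximum, and let $h,h'$ realize $\tau(z),\tau(z')$. Beyond
distance $l$ from $e$, the rays towards $z$ and $z'$ stay within $O(\delta)$ of
the respective lines. They stay within $O(\delta)$ of each other up to distance
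$(z|z')$. Hence, if $i\ge0$ and $(i+3)l\le(z|z')$, the element $h^{-i}h'h^i$
moves $z(\lceil l\rceil)$ to within $O(\delta)$ of
$z(\lceil l+\tau(z')\rceil)$. At most $N$ elements of $G$ do this, where $N$
depends only on $G$. So if $(z|z')>(N+3)l$, two of these conjugates coincide, and
$h'$ commutes with a non-trivial power of $h$. This gives $z'\in\{z,z^-\}$, and
$z'=z^-$ is excluded by $(z|z^-)<l$.
\end{proof}

We now remove a small set from $\partial G\times\partial G$. Fix an integer
$R>R_0+3\delta$. Let $\nu$ be a non-atomic probability measure and $z$ a periodic
point. Let $m_\nu(z)$ be a median of the function $a\mapsto(a|z)$ for the
restriction of $\nu$ to $U(z,R\,\ell(z))$. If this restriction is zero, take
$m_\nu(z)=0$. Put
$$S_\nu(z)=\{a\in U(z,R\,\ell(z)):\ |(a|z)-m_\nu(z)|>\delta\}.$$
These are the rays that follow $z$ for many periods and then leave it at a place
other than the median one. For two non-atomic probability measures $\nu,\mu$
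define
$$W=\{(a,b):(a|b)\le R\}\ \setminus\
\bigcup_{z\text{ periodic}}S_\nu(z)\times S_\mu(z^-).$$
Exchanging $\nu$ and $\mu$ amounts to exchanging the coordinates in $W$.

\begin{Lem}
The complement of $W$ has $(\nu\times\mu)$--measure at most
$3\,\omega_\nu(R-\delta)^{1/2}$.
\end{Lem}

\begin{proof}
Let $T_z$ be the set of pairs $a,a'\in U(z,R\,\ell(z))$ with
$|(a|z)-(a'|z)|>\delta$. By the definition of a median,
$\nu(S_\nu(z))^2\le2(\nu\times\nu)(T_z)$. For $(a,a')\in T_z$, \eqref{iso} gives
$$(a|a')\ge R\,\ell(z)-\delta,\qquad(a|z)\ge(a|a')-\delta .$$
If the pair also lies in $T_{z'}$, then
$(z|z')\ge R\max\{\ell(z),\ell(z')\}-3\delta$, so $z=z'$ by Lemma\,1. Thus the
sets $T_z$ are disjoint subsets of $\{(a|a')\ge R-\delta\}$. It follows that
$$\sum_z\nu(S_\nu(z))^2\le2\,\omega_\nu(R-\delta),\qquad
\sum_z\mu(S_\mu(z^-))^2\le2 .$$
By the Cauchy--Schwarz inequality, the union in the definition of $W$ has measure
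at most $2\,\omega_\nu(R-\delta)^{1/2}$. The set $\{(a|b)>R\}$ has measure at
most $\omega_\nu(R)$.
\end{proof}

The next lemma provides a small set of marked rays that detects every place where
a measure branches.

\begin{Lem}
Let $\nu$ be a non-atomic probability measure and $0<\alpha\le1$. There is a set
$M(\nu,\alpha)\subseteq\partial G\times\mathbb N_0$ with at most
$C\alpha^{-4/3}$ elements, where $C$ is an absolute constant, and with the
following property. Suppose that $r\in\partial G$ and integers $s\le t\le t'$
satisfy
$$\nu(U(r,t))\ge\alpha,\qquad
\nu\bigl(U(r,s)\setminus U(a,t')\bigr)\ge\alpha\ \text{ for all }a\in\partial G.$$
Then some $(a,n)\in M(\nu,\alpha)$ satisfies $(a|r)\ge t-8\delta$ and
$s-8\delta\le n<t'$.
\end{Lem}

\begin{proof}
Write $F_a(n)=\nu(U(a,n))$. Let $m=2^{-k}\in(\alpha/2,1]$. The balls of integer
depth $\ge0$ and measure $\ge m$ have bounded depth. Select pairwise disjoint
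ones successively, each time of the largest available depth, for as long as
possible. Their centres form a set $Z_m$ with at most $1/m$ elements. Any ball
$U(r,n)$ of measure $\ge m$ meets a selected ball of depth $\ge n$, so
$(a|r)\ge n-\delta$ for some $a\in Z_m$.

For $a\in Z_m$ and $1\le j\le\min\{4m\alpha^{-5/4},\alpha^{-1}\}$, let $n_j(a)$
be the largest integer with $F_a(n_j(a))\ge j\alpha$. Let $M(\nu,\alpha)$ consist
of all pairs $(a,n_j(a))$, for all $m$. It has
$O(\alpha^{-5/4}\log(2/\alpha))$ elements.

Given $r,s,t,t'$, put $t_i=t-2i\delta$. Since $F_r(t_0)\ge\alpha$ and
$F_r(t_4)\le1$, there is $i\le3$ with $F_r(t_{i+1})\le\alpha^{-1/4}F_r(t_i)$.
Choose $m$ with $m\le F_r(t_i)<2m$, and $a\in Z_m$ with
$(a|r)\ge t_i-\delta\ge t-7\delta$. By \eqref{hyp},
$$U(a,t')\subseteq U(r,t_{i+1}),\qquad U(r,s)\subseteq U(a,s-8\delta).$$
Therefore $F_a(t')\le2m\alpha^{-1/4}$ and $F_a(s-8\delta)\ge F_a(t')+\alpha$. The
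least $j$ with $j\alpha>F_a(t')$ lies in the permitted range, and
$s-8\delta\le n_j(a)<t'$.
\end{proof}

For $g\in G$, let $\vartheta_g$ be the geometric mean of the measures $\nu$ and
$E\mapsto\nu(gE)$. Its density with respect to a dominating measure is the square
root of the product of their densities. Thus
$$\vartheta_g(E)^2\le\nu(E)\,\nu(gE),\qquad
\vartheta_{g^{-1}}(gE)=\vartheta_g(E).$$
Put
$$E_g=\{a:\ (g^{-1}|a)\le R+\delta,\text{ and }(a,b),(ga,gb)\in W
\text{ for some }b\}.$$
This set is analytic, hence measurable for every Borel probability measure.

\begin{Pro}
There is a constant $C$, depending only on $G$ and $R$, such that for all
non-atomic probability measures $\nu,\mu$ and all $0<\varepsilon\le1$,
$$\#\{g\in G:\ \vartheta_g(E_g)\ge\varepsilon\}\ \le\ C\varepsilon^{-3}.$$
\end{Pro}

\begin{proof}
We attach to each $g$ a group element $y$ and a marked ray, each taken from a
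short list. Then we show that these data determine $g$ up to boundedly many
choices.

In this proof $O(1)$ stands for quantities bounded in terms of $G$ and $R$ alone.
We fix an integer $c$ that is much larger than $\delta,R_0,R$ and all these
bounds. The constants denoted by $C$ and $\kappa$ may depend on $c$ too.
\vspace{2mm}

\noindent{\it Step 1: fixing two masses.}
Let $\vartheta_g(E_g)\ge\varepsilon$. The set where the ratio of the densities of
$\nu(g\,\cdot)$ and $\nu$ lies outside
$[\varepsilon^2/16,16/\varepsilon^2]$ has $\vartheta_g$--measure at most
$\varepsilon/2$. Hence there is $E\subseteq E_g$ on which this ratio varies by a
factor at most $2$, with
$\vartheta_g(E)\ge\varepsilon/(C\log(2/\varepsilon))$. Choose powers of two
$\alpha,\beta\le1$ with $\alpha\le\nu(E)<2\alpha$ and
$\beta\le\nu(gE)<2\beta$. Then
$$\alpha\beta\ge\varepsilon^2/(C\log^2(2/\varepsilon)),$$
and there are at most $C\log^2(2/\varepsilon)$ such pairs $(\alpha,\beta)$. So it
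suffices to show that at most $C(\alpha\beta)^{-4/3}$ elements $g$ belong to a
given pair.

Fix $(\alpha,\beta)$. For each such $g$ fix $E$, and let $\nu_E$ be the
normalized restriction of $\nu$ to $E$. For $B\subseteq E$ we have
\begin{equation}\label{mass}
\nu(B)\ge\alpha\,\nu_E(B),\qquad\nu(gB)\ge\tfrac12\beta\,\nu_E(B).
\end{equation}
Let $s$ be the largest integer such that some ball of depth $s$ has
$\nu_E$--measure $\ge3/4$.
\vspace{2mm}

\noindent{\it Step 2: the element $y$.}
For $y\in G$ put $\Sh(y)=\{a\in\partial G:(a|y)\ge|y|-10\delta\}$. Call $y$
{\it repetitive} if there is a periodic point $z$ with
$$(y|z)\ge|y|-c,\qquad|y|\ge c^2\ell(z).$$
By Lemma\,1 this point is unique. We denote it by $z(y)$. We claim that there is
a set $Y\subseteq G$, independent of $g$, with $|Y|\le C\alpha^{-4/3}$, such that
for each $g$ some $y\in Y$ has the following two properties.
\begin{enumerate}
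\item[(a)] $|y|\ge s-10\delta$ and $\nu_E(\Sh(y))\ge\kappa$, where $\kappa>0$ is
a constant.
\item[(b)] If $y$ is repetitive, the numbers $(a|z(y))$ with $a\in E\cap\Sh(y)$
cannot be covered by two intervals of length $c$.
\end{enumerate}

Let $M=M(\nu,\alpha/4)$. For periodic $z$ let $k_z$ be the largest integer with
$\nu(U(z,k_z))\ge\alpha/4$. Let $Y_0$ consist of the points $a(n)$ with
$(a,n)\in M$, together with the points $z(k_z)$ where $z=z(a(n))$ for a
repetitive $a(n)$. Let $Y$ be the $6c$--neighbourhood of $Y_0$.

Given $g$, let $t\ge s$ be the largest integer such that some ball $U(r,t)$ has
$\nu_E$--measure $\ge1/2$. This ball meets the ball used to define $s$, so
$\nu_E(U(r,s-2\delta))\ge3/4$. Every ball of depth $t+1$ has $\nu_E$--measure
less than $1/2$. Lemma\,3, applied with the depths $s-2\delta,\,t,\,t+1$, gives
$(a_0,n)\in M$ with $(a_0|r)\ge t-8\delta$ and $s-10\delta\le n\le t$. Put
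$y_0=a_0(n)$. Then $U(r,t)\subseteq\Sh(y_0)$, so $y_0$ satisfies (a), even with
$\nu_E(\Sh(y_0))\ge1/2$. If it satisfies (b), we take $y=y_0$.

Otherwise $y_0$ is repetitive. Write $z=z(y_0)$. There is an integer $k$ such
that
$$B=\{a\in E\cap\Sh(y_0):\ k\le(a|z)\le k+c+1\}$$
has $\nu_E(B)\ge1/4$. Since $(a|z)\ge n-c-\delta$ on $\Sh(y_0)$, we have
$k+3c\ge n$. The points $a(k+3c)$ with $a\in B$ lie within distance $4c$ of
$z(k)$, and their sets $\Sh(\cdot)$ cover $B$. So one of them, say $y$,
satisfies (a).

This $y$ is not repetitive. Indeed, \eqref{iso} gives
$$|y|-3c-\delta\le(y|z)<|y|-c .$$
If $y$ were repetitive with $z'=z(y)$, we would have $z'\ne z$ and
$(z|z')\ge|y|-3c-2\delta\ge|y|/2$. But $\ell(z),\ell(z')\le|y|/c^2$, which
contradicts Lemma\,1. So (b) holds trivially.

It remains to see that $y\in Y$. We have $k_z\ge k$. If $k_z\le k+2c$, then $y$
is within $6c$ of $z(k_z)$. If $k_z>k+2c$, then by \eqref{iso} no ball of depth
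$k+2c$ meets both $B$ and $U(z,k_z)$. Both sets lie in $U(z,k)$ and have
$\nu$--measure $\ge\alpha/4$. Lemma\,3, applied with $r=z$ and the depths
$k,\,k,\,k+2c$, gives a point of $Y_0$ within $2c+O(1)$ of $z(k)$. Again
$y\in Y$, and the claim is proved.
\vspace{2mm}

\noindent{\it Step 3: the marked ray.}
Since $E\cap\Sh(y)$ is not empty, \eqref{hyp} gives $(g^{-1}|y)=O(1)$. By
\eqref{move},
$$(ga|ga')=(a|a')+|g|+O(1)\qquad(a,a'\in E).$$
Choose $a_1\in E\cap\Sh(y)$ and put $r=ga_1$. For a suitable integer $c'=O(1)$,
$$gE\subseteq U(r,|g|-c'),\qquad
g(E\cap\Sh(y))\subseteq U(r,|g|+|y|-c').$$
Moreover, the points of $E$ that $g$ maps into a given ball of depth
$|g|+|y|+c'$ lie in one ball of depth $s+1$, because $|y|\ge s-10\delta$. They
therefore have $\nu_E$--measure less than $3/4$. By \eqref{mass}, Lemma\,3
applies to $M'=M(\nu,\min\{\kappa/2,1/8\}\beta)$. It gives
$(\tilde a,N)\in M'$ with
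\begin{equation}\label{out}
(gy|\tilde a)\ge|g|+|y|-O(1),\qquad|g|-O(1)\le N\le|g|+|y|+O(1).
\end{equation}
We have $|Y|\,|M'|\le C(\alpha\beta)^{-4/3}$. So it remains to bound the number of
$g$ to which given data $y$ and $(\tilde a,N)$ have been attached.
\vspace{2mm}

\noindent{\it Step 4: many such elements force periodicity.}
Let $y(k)$, $0\le k\le|y|$, be a geodesic from $e$ to $y$. By \eqref{move} and
\eqref{out},
\begin{equation}\label{follow}
g\,y(k)\text{ is at distance }O(1)\text{ from }\tilde a(|g|+k).
\end{equation}
The case $k=0$ shows that only $O(1)$ of our elements have any given length. By
\eqref{out} their lengths lie in an interval of length $|y|+O(1)$. Hence they can
be divided into at most $C$ classes, such that the lengths of two distinct
elements of one class differ by at least $c$ and at most $|y|/(2c^2)$. Fix a
class with at least two elements. We must bound its size.

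Take $g,g'$ in the class with $q=|g'|-|g|>0$, and put $h=g^{-1}g'$. By
\eqref{follow}, $h\,y(k)$ is at distance $O(1)$ from $y(k+q)$ for
$0\le k\le|y|-q$. In particular $|h|=q+O(1)$ and $|h^2|=2q+O(1)$, so
$(h^{-1}|h)=O(1)$. Since $q\ge c$, the element $h$ has infinite order. For
$z=h^+$, \eqref{lox} and \eqref{iso} show that $(z|z^-)$, $(h^{-1}|z)$ and
$(h^{-1}|y)$ are all $O(1)$. Now \eqref{move} gives
$$(hy|z)=(y|z)+q+O(1),\qquad(hy|y)\ge|y|-O(1),$$
the second because $y$ is at distance $O(1)$ from $h\,y(|y|-q)$. As
$(hy|z)>(y|z)+\delta$, inequality \eqref{hyp} forces $(y|z)\ge|y|-O(1)$. Also
$$\ell(z)\le q+O(1)\le2q\le|y|/c^2 .$$
Thus $y$ is repetitive, and $z=z(y)$ does not depend on the pair $g,g'$. We draw
two conclusions. The point $\tilde z=gz$ is the same for all $g$ in the class.
And the lengths of the elements of the class are $\ell(z)/2$--separated.
\vspace{2mm}

\noindent{\it Step 5: using the definition of $W$.}
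We show that these lengths lie in four fixed intervals of length at most
$C\ell(z)$. By Step 4, this will finish the proof.

Let $g$ be in the class. By \eqref{iso}, $(g^{-1}|z)=O(1)$. Hence
$(ga|\tilde z)=(a|z)+|g|+O(1)$ for $a\in E$. By (b), there is
$a\in E\cap\Sh(y)$ with
\begin{equation}\label{wit}
|(a|z)-m_\nu(z)|>\delta,\qquad|(ga|\tilde z)-m_\nu(\tilde z)|>\delta .
\end{equation}
Both $(a|z)$ and $(ga|\tilde z)$ are at least $|y|-O(1)\ge c^2\ell(z)-O(1)$. In
particular $a\in S_\nu(z)$. Since $a\in E_g$, there is $b$ such that $(a,b)$ and
$(ga,gb)$ lie in $W$. Then $b\notin S_\mu(z^-)$, which means that
\begin{equation}\label{exit}
(b|z^-)<R\,\ell(z)\quad\text{or}\quad|(b|z^-)-m_\mu(z^-)|\le\delta .
\end{equation}
Applying \eqref{move} to the pairs $(a,b)$ and $(z,z^-)$ gives
$$(g^{-1}|b)=|g|+O(1),\qquad(g^{-1}|z^-)=|g|-(\tilde z|\tilde z^-)+O(1).$$

Suppose that $(\tilde z|\tilde z^-)>c$. Then \eqref{iso} gives
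$(b|z^-)=(g^{-1}|z^-)+O(1)$, so
$$|g|=(b|z^-)+(\tilde z|\tilde z^-)+O(1).$$
By \eqref{exit}, $|g|$ lies in one of two intervals of the required kind.

Suppose that $(\tilde z|\tilde z^-)\le c$. Then
$\ell(\tilde z)\le\ell(z)+c\le2c\,\ell(z)$, so
$(ga|\tilde z)\ge R\,\ell(\tilde z)$. By \eqref{wit}, $ga\in S_\nu(\tilde z)$.
Hence $gb\notin S_\mu(\tilde z^-)$, and \eqref{exit} also holds with
$gb,\tilde z$ in place of $b,z$. Applying \eqref{move} to $(b,z^-)$ shows that
$|g|$ differs by at most $C$ from
$$(b|z^-)-(gb|\tilde z^-).$$
Each of the two terms lies in one of two fixed intervals of length at most
$C\ell(z)$. This gives the four intervals.
\end{proof}

\begin{Rem}
The action of $G$ on triples of distinct boundary points is proper, but the
action on pairs can be ergodic. This is why two measures need an argument such as
the one above. Treating periodic and aperiodic words separately is a method known
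from product set estimates in free and hyperbolic groups \cite{Ra,DS}. The set
$W$ is designed to dispose of the periodic case.
\end{Rem}

A {\it covariant representation} is a unitary representation $\pi$ of $G$
together with a projection-valued measure $P$ on $\partial G$ such that
$\pi(g)P(E)\pi(g)^{-1}=P(gE)$. Every state of $C^*_\rho(G)$ extends to the
reduced crossed product $C(\partial G)\rtimes_rG$. So every $v\in B_\rho(G)$ is a
coefficient of a tempered covariant representation, and every cyclic tempered
representation is contained in one. For free groups, such boundary realizations
have been studied by Kuhn and Steger \cite{KS}.

\begin{Pro}
Let $(\pi,P)$ be a tempered covariant representation. Let $\xi,\eta$ be vectors
with $P(\{a\})\xi=P(\{a\})\eta=0$ for all $a\in\partial G$, and put
$v(g)=\langle\pi(g)\xi,\eta\rangle$. Then $L_v$ is compact and
$v\,B_\rho(G)\subseteq A(G)$.
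\end{Pro}

\begin{proof}
By polarization we may assume that $\xi=\eta$ is a unit vector. Then
$\nu=\langle P(\cdot)\xi,\xi\rangle$ is a non-atomic probability measure. It
suffices for compactness to show that the functions $vw$ form a totally bounded
set as $w$ runs through the normal states of $\VN(G)$.

The boundary carries a non-atomic quasi-invariant probability measure $\mu_0$.
The representation of $G$ on $L^2(\partial G,\mu_0)$ is covariant, and so is its
tensor product $\sigma$ with $\rho$. By Fell's absorption principle, $\sigma$ is
a multiple of $\rho$. Hence $w(g)=\langle\sigma(g)\xi',\xi'\rangle$ for a unit
vector $\xi'$ whose measure $\mu$ is absolutely continuous with respect to
$\mu_0$. In particular, $\mu$ is non-atomic.

The representation $\Pi=\pi\otimes\sigma$ is covariant for the product
projection-valued measure $\tilde P$ on $\partial G\times\partial G$. Put
$\zeta=\xi\otimes\xi'$. Fix $R$ as above and let
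$$u(g)=\langle\Pi(g)\tilde P(W)\zeta,\tilde P(W)\zeta\rangle
=\langle\Pi(g)\tilde P(W\cap g^{-1}W)\zeta,\zeta\rangle .$$
Since $\Pi$ is normal, $u\in A(G)$. By Lemma\,2,
\begin{equation}\label{approx}
\|vw-u\|_{A(G)}\le2\|\zeta-\tilde P(W)\zeta\|\le4\,\omega_\nu(R-\delta)^{1/4}.
\end{equation}

Define $\vartheta'_g$ and $E'_g$ like $\vartheta_g$ and $E_g$, with the roles of
$\nu$ and $\mu$ exchanged. For each Borel set $B$ of pairs,
$$|\langle\Pi(g)\tilde P(B)\zeta,\zeta\rangle|^2\le
(\nu\times\mu)(B)\,(\nu\times\mu)(gB).$$
So this complex measure is dominated by the geometric mean of the two measures on
the right, which is $\vartheta_g\times\vartheta'_g$. Hence
$|u(g)|\le(\vartheta_g\times\vartheta_g')(W\cap g^{-1}W)$.

Let $|g|>2R+3\delta$ and $(a,b)\in W\cap g^{-1}W$. By \eqref{hyp}, one of
$(g^{-1}|a)$ and $(g^{-1}|b)$ is at most $R+\delta$. Suppose it is the first, so
that $a\in E_g$. Then $(g|ga)>R+\delta$ by \eqref{move}. Since $(ga|gb)\le R$,
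this forces $(g|gb)\le R+\delta$, so $gb\in E'_{g^{-1}}$. The other case is
symmetric. With $f(g)=\vartheta_g(E_g)$ and $f'(g)=\vartheta'_g(E'_g)$ we obtain
$$|u(g)|\le f(g)f'(g^{-1})+f(g^{-1})f'(g)\qquad(|g|>2R+3\delta).$$

By Proposition\,1, the norms of $f$ and $f'$ in $l^{7/2}(G)$ are bounded in terms
of $G$ and $R$. Furthermore, $gE_g$ lies in a ball of depth $|g|-2R-3\delta$, so
$$f(g)\le\omega_\nu(|g|-2R-3\delta)^{1/2}.$$
Therefore $\sum_{|g|>n}f(g)^4\to0$ as $n\to\infty$, uniformly in $w$. By the
Cauchy--Schwarz inequality the same holds for $\sum_{|g|>n}|u(g)|^2$. Since
$|u|\le1$, the functions $u$ form a relatively compact subset of $l^2(G)$, and
hence of $A(G)$. The bound in \eqref{approx} does not depend on $w$ and tends to
$0$ as $R\to\infty$. This proves that $L_v$ is compact.

Finally, any $w\in B_\rho(G)$ is the pointwise limit of a bounded net $(w_i)$ in
$A(G)$ (\cite{E}). The net $(vw_i)$ has a cluster point in $A(G)$, and this must
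be $vw$.
\end{proof}

\begin{Lem}
Every $v\in B_\rho(G)$ has a decomposition $v=v_0+v_1$ with the following
properties.
\begin{enumerate}
\item[(i)] $L_{v_0}$ is compact and $v_0\,B_\rho(G)\subseteq A(G)$.
\item[(ii)] $v_1$ is a norm limit of finite sums of functions
$v_Q\in B_\rho(G)$. Here $Q$ is a coset of a virtually cyclic subgroup, $v_Q$ is
supported by $Q$, and $1_Q\,v-v_Q\in A(G)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $v(g)=\langle\pi(g)\xi,\eta\rangle$ with $(\pi,P)$ tempered and covariant.
The representation space is the sum of three invariant subspaces. The first is
spanned by the ranges of the $P(\{a\})$ with $a$ periodic. The second is spanned
by the ranges of the other $P(\{a\})$. The third is the orthogonal complement of
both. Let $v_1$ be the part of $v$ coming from the first subspace, and put
$v_0=v-v_1$.

The function $v_{a,b}(g)=\langle\pi(g)P(\{a\})\xi,P(\{b\})\eta\rangle$ is
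supported by $Q(a,b)=\{g:ga=b\}$. This set is finite when $a$ is not periodic. So
the second subspace contributes an element of $A(G)$. Such elements are norm
limits of finitely supported functions, and hence are compact multipliers.
Proposition\,2 applies to the third subspace. This gives (i).

For periodic $a,b$, a non-empty set $Q=Q(a,b)$ is a coset of the stabilizer of
$a$, and it equals $Q(a^-,b^-)$. It meets every other set $Q(a',b')$ in a finite
set, because an element of infinite order has only two fixed points. Put
$v_Q=v_{a,b}+v_{a^-,b^-}$. Then $v_1$ is the norm limit of the sums
$\sum_{a,b\in F}v_{a,b}$, where $F$ increases through the finite sets of periodic
points that are invariant under $a\mapsto a^-$. These are finite sums of
functions $v_Q$. Finally, $1_Qv_1-v_Q$ is a norm limit of finitely supported
functions, and $1_Qv_0\in A(G)$ by (i).
\end{proof}

\noindent
Each set $Q$ in Lemma\,4 is a finite disjoint union of cyclic cosets. We use this
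below without further mention.

\begin{proof}[Proof of Theorem 2]
By (B) and (C), (i) is equivalent to (iii). Clearly (ii) implies (iii). The last
paragraph of the proof of Proposition\,2, with a weak cluster point, shows that
(iii) implies (iv). Since $1_Q\in B_\rho(G)$, (iv) implies (v).

Assume (v) and decompose $v$ as in Lemma\,4. Then every $v_Q$ lies in $A(G)$, so
$v_1\in A(G)$. Hence $L_v=L_{v_0}+L_{v_1}$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $\Phi$ be central and let $Q$ be a cyclic coset. Choose $\Psi$ with
$p(\Psi)=1_Q$. By (A), $1_Q\cdot\Phi=\Phi\mybox\Psi\in A(G)$.

Conversely, assume that $1_Q\cdot\Phi\in A(G)$ for all cyclic cosets $Q$. Then
$v=p(\Phi)$ satisfies condition (v) of Theorem\,2, so $L_v$ is compact. Thus
$$\Psi\mybox\Phi=L_v''\Psi\in A(G)\qquad\text{for all }\Psi\in A(G)''.$$
Now decompose $w=p(\Psi)$ as $w_0+w_1$ by Lemma\,4. Since $L_{w_0}$ is compact,
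$w_0\cdot\Phi\in A(G)$. Also $w_Q\cdot\Phi=w_Q\cdot(1_Q\cdot\Phi)\in A(G)$ for
each $Q$, and so $w_1\cdot\Phi\in A(G)$. Hence
$\Phi\mybox\Psi=w\cdot\Phi\in A(G)$. By (A), $\Phi$ is central.
\end{proof}

\begin{proof}[Proof of Theorem 3]
(i) The condition is necessary, since normality passes to subgroups. Assume that
it holds, and let $v,w$ be coefficients of $\pi,\sigma$. Then $1_Q\,vw\in A(G)$
for all cyclic cosets $Q$. In the notation of Lemma\,4, we have $v_0w\in A(G)$
and
$$v_Q\,w=1_Q\,vw-(1_Qv-v_Q)\,w\in A(G).$$
Hence $vw\in A(G)$. Every coefficient of $\pi\otimes\sigma$ is a norm limit of
sums of such products, so $\pi\otimes\sigma$ is normal.

(ii) By (i) and Fell's principle, it suffices to show that the restriction of
$\pi$ to each infinite cyclic subgroup $H$ is normal. Suppose that this fails for
some $H$. Let $z,z^-$ be the fixed points of $H$, and let $H_1$ be the stabilizer
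of the set $\{z,z^-\}$. This group is virtually cyclic. Replacing $H$ by a
subgroup of finite index, we may assume that $H$ is a normal subgroup of $H_1$.
Let $\mathcal K\ne0$ be the orthogonal complement of the largest subspace on
which $\pi|_H$ is a normal representation. It is invariant under $H_1$.

Embed $\pi$ in a covariant representation $(\tilde\pi,P)$. The group $H$ acts
freely on $\partial G\setminus\{z,z^-\}$ with a Borel fundamental domain. So
$\tilde\pi|_H$ is normal on the range of $P(\partial G\setminus\{z,z^-\})$, and
therefore $\mathcal K$ lies in the range of $P(\{z,z^-\})$. For $g\notin H_1$ the
sets $g\{z,z^-\}$ and $\{z,z^-\}$ are disjoint, so
$\pi(g)\mathcal K\perp\mathcal K$. Since $\pi$ is irreducible, it is induced from
the representation of $H_1$ on $\mathcal K$. This is a contradiction.
\end{proof}

We can now describe the two algebras of \cite[Rem.\,6]{Lo}. Let $D(G)$ be the
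closed ideal of $B_\rho(G)$ defined by condition (v) of Theorem\,2. Let $X$ be
the norm-closed linear span of the spaces $\VN(Q)$, where $Q$ runs through the
cyclic cosets.

\begin{Cor}
We have
$$p(\Zt(A(G)''))=D(G),\qquad\Zt(A(G)'')\cap\ker p=X^\perp .$$
The closed linear span of $B_\rho(G)\,\VN(G)$ is $X$.
\end{Cor}

\begin{proof}
The first equality is Theorem\,2. If $\Phi$ is central and $p(\Phi)=0$, then
$1_Q\cdot\Phi$ lies in $A(G)\cap\ker p=(0)$, so $\Phi\in X^\perp$. Conversely, an
element of $X^\perp$ is central by Theorem\,1, and it lies in $\ker p$ because
$C^*_\rho(G)\subseteq X$. For the last statement, note that
$\VN(Q)=1_Q\VN(G)$. In the other direction, Lemma\,4 and (D) give
$v_0x\in C^*_\rho(G)$ and $v_1x\in X$ for $v\in B_\rho(G)$ and $x\in\VN(G)$.
\end{proof}

Recall that $x\in\VN(G)$ is {\it weakly almost periodic} if
$\langle\Phi\mybox\Psi,x\rangle=\langle\Psi\mybox\Phi,x\rangle$ for all
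$\Phi,\Psi\in A(G)''$.

\begin{Cor}
An element $x\in\VN(G)$ is weakly almost periodic if and only if
$1_Q\,x\in C^*_\rho(G)$ for every cyclic coset $Q$.
\end{Cor}

\begin{proof}
Let $x$ be weakly almost periodic. Taking $p(\Psi)=1_Q$ and $\Phi\in\ker p$, we
get $\langle\Phi,1_Qx\rangle=0$. Hence $1_Qx\in C^*_\rho(G)$.

Conversely, the condition implies $B_\rho(G)\,x\subseteq C^*_\rho(G)$, by
Lemma\,4 and (D). Let $v=p(\Phi)$, $w=p(\Psi)$, and let $(\varphi_i)$ be an
approximate identity as in (B). Then $\varphi_iwx\to wx$ in norm, and so
$$\langle\Phi\mybox\Psi,x\rangle=\langle v,wx\rangle
=\lim_i\sum_g\varphi_i(g)v(g)w(g)x(g).$$
This expression is symmetric in $v$ and $w$.
\end{proof}

\begin{Cor}
Every character $\chi$ of $B_\rho(G)$ satisfies $\chi(v)=\chi(1_Qv)$ for some
cyclic coset $Q$ and all $v$. Thus it is either evaluation at a point of $G$, or
it comes from a character of $1_QB_\rho(G)\cong M(\mathbb T)$ for an infinite
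cyclic coset $Q$.
\end{Cor}

\begin{proof}
Otherwise $\chi(1_Q)=0$ for all $Q$, including single points. Then $\chi$
vanishes on $A(G)$ and on the functions $v_1$ of Lemma\,4. Since $v_0^2\in A(G)$,
it also vanishes on the functions $v_0$. So $\chi=0$, which is impossible.
\end{proof}

It is asked in \cite[Rem.\,6]{Lo} whether $m\,B_\rho(G)\subseteq A(G)$ is
sufficient for a function $m$ to be a weakly compact multiplier. By Theorem\,2
this is true when $m\in B_\rho(G)$. It is false in general.

\begin{Pro}
There is a function $m$ on $F_2$ with $m\,B_\rho(F_2)\subseteq A(F_2)$ that is
not a weakly compact multiplier of $A(F_2)$.
\end{Pro}

\begin{proof}
Let $h_1,h_2,\dots$ freely generate a subgroup of $F_2$, and put
$H_k=\langle h_k\rangle$. For $x_k\in\VN(H_k)$ with $x_k(e)=0$, Voiculescu's
inequality (see \cite{V,RX}) states that
\begin{equation}\label{voi}
\Bigl\|\sum_kx_k\Bigr\|\le\sup_k\|x_k\|+2\Bigl(\sum_k\|x_k\|_2^2\Bigr)^{1/2}.
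\end{equation}
Using de la Vall\'ee Poussin kernels, choose finitely supported functions $m_k$
on $H_k$ with $m_k(e)=0$, $\|m_k\|_{A(H_k)}\le4$ and $m_k(h_k^j)=1$ for
$1\le j\le2^k$. Put $m=\sum_km_k$.

Let $w\in B_\rho(F_2)$. By \eqref{voi} and the Hahn--Banach theorem, there are
$w'\in l^2(F_2)$ and $w_k\in B_\rho(H_k)$ with $\sum_k\|w_k\|<\infty$, such that
$w=w_k+w'$ on $H_k\setminus\{e\}$ for all $k$. Hence
$mw=\sum_km_kw_k+mw'\in A(F_2)$.

On the other hand, \eqref{voi} shows that
$x=\sum_k2^{-k}\sum_{j=1}^{2^k}\rho(h_k^j)$ belongs to $\VN(F_2)$. We have $mx=x$
and $\|1_{H_k}x\|=1$ for all $k$. But $\|1_{H_k}y\|\to0$ for every
$y\in C^*_\rho(F_2)$ with $y(e)=0$. So $mx\notin C^*_\rho(F_2)$. By (D), $m$ is
not weakly compact.
\end{proof}

\begin{Rem}
The unit ball of the radial subalgebra $A_\#(F_r)$ is dominated pointwise by a
spherical function that decays exponentially in the word length (see \cite{FP}).
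This function is square summable on each cyclic coset $Q$. So $u\mapsto1_Qu$ is
compact on $A_\#(F_r)$, and Theorem\,1 recovers the inclusion
$A_\#(F_r)''\subseteq\Zt(A(F_r)'')$ of \cite{Lo}. By Proposition\,2, the ideal
$D(G)$ contains much more: all coefficients of every tempered representation that
can be realized on the boundary without atoms.
\end{Rem}

\begin{Rem}
If $G_0$ is a subgroup of a discrete group $G_1$, then $A(G_0)=1_{G_0}A(G_1)$ and
$B_\rho(G_0)=1_{G_0}B_\rho(G_1)$. The criterion (A) holds for all discrete
groups, and it gives
$$\Zt(A(G_0)'')=\Zt(A(G_1)'')\cap A(G_0)''.$$
Consequently Theorem\,1 holds for all subgroups of hyperbolic groups, for example
for $F_\infty$. It also determines the part of the centre carried by a hyperbolic
subgroup of an arbitrary discrete group.
\end{Rem}

\begin{Rem}
For every discrete group, the first paragraph of the proof of Theorem\,1 shows
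that a central functional is weak*--continuous along all cosets of amenable
subgroups. Theorem\,1 says that for hyperbolic groups there is no other
obstruction. I do not know whether the same is true for all linear groups, for
instance for $SL_3(\mathbb Z)$.
\end{Rem}

\end{document}
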